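\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Sl}{\mathfrak{sl}_2}
\newcommand{\CH}{\mathcal H}
\newcommand{\CX}{\mathcal X}
\newcommand{\ve}{\mathbf}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Integrable Gauss--Mainardi--Codazzi equations]
{Classification of Integrable\\ Gauss--Mainardi--Codazzi Equations\\
in Tchebycheff Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all real analytic constraints depending on $b_{11}$ and $b_{22}$
under which the Gauss--Weingarten system in Tchebycheff coordinates admits an
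$\Sl$ spectral parameter without increase of the jet order. There are five
cases, three of which contain new families. For hyperbolic constraints the
list is complete in every jet order. The new families have counterparts in
geodesic coordinates.
\end{abstract}

\maketitle

\section*{Introduction}

The fundamental forms $g$ and $b$ of a surface in $E^3$ are tied together by
the Gauss--Mainardi--Codazzi (GMC) equations. These express the flatness of
the Gauss--Weingarten system, so they always have an $\Sl$-valued
zero-curvature representation (ZCR) \cite{S}. One more relation $L=0$ between
the coordinates and the coefficients of $g$ and $b$ gives a \emph{reduced} GMC
system. It is considered integrable if this ZCR belongs to a family whose
parameter cannot be gauged away.

Krasil'shchik and Marvan \cite{K-M} found four integrable reductions in
Tchebycheff coordinates, $g=dx^2+2\cos f\,dx\,dy+dy^2$, and four in geodesic
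coordinates. One in each list is not real. They asked whether the Tchebycheff
list is complete. Their partial answer was a computer calculation in which
$L$ was nonlinear in $b$, the arguments of every matrix entry were prescribed,
and the characteristic element \cite{M1} was independent of $b$. Marvan later
interpreted this list in terms of nets \cite{M3}. The closest other
classification is that of Weingarten surfaces by Baran and Marvan
\cite{B-M1,B-M2}. It was obtained in curvature coordinates by the method of
\cite{M2}, by computer and under a bound on the jet order.

In this paper we consider all real analytic constraints
$L(x,y,f,b_{ij})=0$ with $L_{b_{11}}L_{b_{22}}\ne0$.
Theorem~\ref{t:main} answers the question for ZCRs depending in an arbitrary
way on $x,y,f,f_x,f_y,b_{ij}$. Besides the real classes of \cite{K-M}, the
complete list contains the Baran--Marvan surfaces and three families that we
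have not found in the literature. Two of these involve an arbitrary exponent
and give Cases~3 and~4 of \cite{K-M} for special values of it.
Theorem~\ref{t:high} shows that for hyperbolic constraints, ZCRs of higher
order add no further classes. No computer algebra is used.

Some questions remain open. In higher order, our result for elliptic
constraints has an exceptional alternative, and parabolic constraints are not
treated. As in \cite{K-M}, constraints free of $b_{11}$ or $b_{22}$, such as
the Lund--Regge nets of \cite{Sch}, are outside the classification. In
geodesic coordinates we give new classes but do not claim completeness.

All functions are analytic and all statements are local. We pass to smaller
open sets without notice. The equations are real and the ZCRs are complex.

\section{Zero-curvature representations and their order}

We write an $\Sl$-valued horizontal form as
\[
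\alpha=A\,dx+B\,dy=\frac12
\begin{pmatrix}i\alpha^0&\alpha^+\\-\alpha^-&-i\alpha^0\end{pmatrix},
\qquad \alpha^\pm=\alpha^1\pm i\alpha^2 .
\]
It is a ZCR if $D_xB-D_yA+[A,B]=0$ (the convention of \cite{K-M} is
$-\alpha$). With $d$ the horizontal differential, this means
\begin{equation}\label{zcr}
d\alpha^\pm\pm i\alpha^0\wedge\alpha^\pm=0,\qquad
d\alpha^0+\tfrac i2\,\alpha^+\wedge\alpha^-=0,
\end{equation}
or, equivalently,
\begin{equation}\label{zcr'}
d\alpha^1=\alpha^0\wedge\alpha^2,\qquad
d\alpha^2=\alpha^1\wedge\alpha^0,\qquad
d\alpha^0=\alpha^2\wedge\alpha^1 .
\end{equation}
A gauge matrix $S$ acts by $\alpha\mapsto S\alpha S^{-1}-dS\,S^{-1}$. The
diagonal transformation $\alpha^0\mapsto\alpha^0-d\psi$,
$\alpha^\pm\mapsto e^{\pm i\psi}\alpha^\pm$ is called \emph{rotation by}
$\psi$.

Consider a system
\begin{equation}\label{evol}
u_y=\Lambda u_x+g_0,\qquad f_x=g_1,\qquad f_y=g_2,
\end{equation}
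where $u$ is a vector and $\Lambda,g_0,g_1,g_2$ depend on $x,y,f,u$. Assume
that $x,y,f$ and $u_n=D_x^nu$, $n\ge0$, are coordinates on its infinite
prolongation. A function has \emph{order $N$} if it does not depend on $u_n$
for $n>N$. An eigenvalue $\chi$ of $\Lambda$ determines the
\emph{characteristic} $\CX=D_y-\chi D_x$. Fix a ZCR $\Omega$ of order $0$
and put $\nabla=d+[\Omega,\cdot\,]$.

\begin{definition}
A \emph{deformation of order $N$} is a family $\alpha(t)$ of ZCRs of order
$N$, analytic in $t$, with $\alpha(0)=\Omega$. It is \emph{trivial} if it is
obtained from $\Omega$ by a gauge matrix $S(t)$ of any order, analytic in
$t$, with $S(0)=1$.
\end{definition}

The next statement adapts the usual top-order analysis of conservation laws.

\begin{proposition}\label{p:order}
Let the eigenvalues of $\Lambda$ be distinct, and let $\alpha$ be a
deformation of order $N\ge1$. Then either $\alpha$ is gauge equivalent to a
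deformation of order $N-1$, or there are a characteristic $\CX$ and an
$\Sl$-valued function $h\ne0$ such that
\begin{equation}\label{line}
\nabla_\CX h=mh .
\end{equation}
Here $m$ is a scalar function, real if $\CX$ is real. The first possibility
occurs whenever $A$ is affine in $u_N$.
\end{proposition}

\begin{proof}
We have $D_yu_n=\Lambda u_{n+1}+R_n$ with $R_n$ of order $n$. For $n\ge2$,
$R_n$ is affine in $u_n$, while $R_1=(D_x\Lambda)u_1+D_xg_0$. Let $A_N,B_N$
denote derivatives with respect to $u_N$. The coefficient of $u_{N+1}$ in the
ZCR condition gives $B_N=A_N\Lambda$. Hence the Hessian $\CH=A_{NN}$ satisfies
$\CH(\Lambda v,v')=\CH(v,\Lambda v')$ and is diagonal in an eigenbasis of
$\Lambda$. Put $J=\partial R_N/\partial u_N$ and
\[
W(v,v')=\partial_v(A_Nv')-\partial_{v'}(A_Nv)+[A_Nv,A_Nv'],
\]
where $\partial_v=v\cdot\partial/\partial u_{N-1}$. Differentiating the ZCR
condition twice with respect to $u_N$, we obtain
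\begin{multline}\label{hess}
\bigl(D_xB_{NN}-D_y\CH+[\CH,B]+[A,B_{NN}]\bigr)(v,v')\\
-\CH(Jv,v')-\CH(v,Jv')=W(\Lambda v,v')-W(v,\Lambda v').
\end{multline}
For $N=1$ the expression
$A_1((\partial_v\Lambda)v'+(\partial_{v'}\Lambda)v)$ arises twice, from
$D_xB$ and from $R_1$, and cancels.

Suppose that $\CH\ne0$. Choose an eigenvector field $v$, with eigenvalue
$\chi$, such that $\tilde h=\CH(v,v)\ne0$. Every $\CH(v,v')$ is a scalar
multiple of $\tilde h$. So \eqref{hess} with $v'=v$ reads
$\CX\tilde h+[B-\chi A,\tilde h]=m\tilde h$, where $m$ does not depend on $t$
and is real for real $\chi$. The lowest nonzero Taylor coefficient of
$\tilde h$ in $t$ satisfies \eqref{line}.

Suppose that $\CH=0$. Then \eqref{hess}, applied to pairs of eigenvectors,
gives $W=0$. Thus $\partial S/\partial u_{N-1}=SA_N$ has a solution of order
$N-1$ with $S(0)=1$. After this gauge transformation $A$ has order $N-1$. So
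has $B$, since otherwise nothing would cancel the top derivative in $D_xB$.
\end{proof}

We identify $\mathfrak{su}_2$ with $E^3$, so that the bracket is the vector
product.

\begin{proposition}\label{p:desc}
Let $\Omega$ be $\mathfrak{su}_2$-valued, and let \eqref{line} hold for a real
simple eigenvalue $\chi$ with left eigenvector $l$. Then there is a real unit
vector $\ve m$ of order $0$ with $\nabla_\CX\ve m=0$. Its derivative with
respect to $u$ is proportional to $l$.
\end{proposition}

\begin{proof}
Normalizing the real or the imaginary part of $h$, we get a unit vector
$\ve m$ with $\nabla_\CX\ve m=0$. Take such a vector of the least order $n$.
The coefficient of $u_{n+1}$ shows that $\partial\ve m/\partial u_n$ is
proportional to $l$. It remains to exclude $n\ge1$.

In that case $\ve m$ is a function of $\upsilon=lu_n$ and of variables of
lower order. Let $v$ be the right eigenvector with $lv=1$, and put
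$\partial=v\cdot\partial/\partial u_n$. Since $(\Lambda-\chi)v=0$, the
operator $\partial$ kills $\CX\varphi$ for every $\varphi$ of order $n-1$. It
also kills $\Omega$. Hence, on functions of $\upsilon$ and lower variables,
$[\partial,\nabla_\CX]=(\partial\CX\upsilon)\,\partial$. It follows that the
arc length derivative $|\partial\ve m|^{-1}\partial$, denoted by a dot,
commutes with $\nabla_\CX$ on these functions. So $\dot{\ve m}$ and
$\ddot{\ve m}$ are killed by $\nabla_\CX$, and
$k=\det(\ve m,\dot{\ve m},\ddot{\ve m})$ satisfies $\CX k=0$.

If $\partial k=0$, then $k\ve m+\ve m\times\dot{\ve m}$ is nonzero and is
killed by both $\nabla_\CX$ and $\partial$. So it has order $n-1$. If
$\partial k\ne0$, write $\ve m=\ve m(k,\cdot\,)$ as a function of $k$ and the
lower variables. For a constant $k_0$, the function
$\nabla_\CX\ve m(k_0,\cdot\,)$ vanishes where $k=k_0$ and is killed by
$\partial$. So it vanishes identically. Both cases contradict the minimality
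of $n$.
\end{proof}

\section{Tchebycheff coordinates}

Identify the tangent plane with $\mathbb C$ so that $\ve r_x=1$ and
$\ve r_y=e^{if}$. The shape operator takes $\ve r_x$ to $z$ and $\ve r_y$ to
$e^{if}w$, where
\[
z=b_{11}+i\,\frac{b_{12}-b_{11}\cos f}{\sin f},\qquad
w=b_{22}-i\,\frac{b_{12}-b_{22}\cos f}{\sin f}.
\]
These quantities satisfy
\begin{equation}\label{sym}
\RE(ze^{-if})=\RE(we^{if}),\qquad
\bar z-w=\frac{i(b_{11}-b_{22})}{\sin f}\,e^{-if}.
\end{equation}
Let $K$ and $H$ be the Gauss and mean curvatures, and put
$G=K\sin f=\IM(\bar zwe^{if})$. The GMC equations and their nonparametric ZCR
are
\begin{gather}
f_{xy}=-G,\qquad z_y=e^{if}w_x,\label{gmc}\\
\Omega^0=-f_x\,dx,\qquad \Omega^+=z\,dx+e^{if}w\,dy,\qquad
\Omega^-=\overline{\Omega^+}.\notag
\end{gather}
Here $\nabla$ is the ordinary differentiation of vectors in $E^3$, written in
the moving frame. Diagonal matrices correspond to the normal $\ve n$.

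We impose a constraint
\begin{equation}\label{L}
L(x,y,f,b_{11},b_{12},b_{22})=0,\qquad L_{b_{11}}L_{b_{22}}\ne0 .
\end{equation}
It defines a five-dimensional manifold $M$, on which both $(x,y,f,z)$ and
$(x,y,f,w)$ are coordinate systems. After a generic linear change of $x,y$,
the reduced system has the form \eqref{evol} with
$u=(f_x,f_y,b_{11},b_{12})$. Thus order $0$ means dependence on
$x,y,f,f_x,f_y,b_{ij}$ only.

The matrix $\Lambda$ is block diagonal. The blocks of $f_x$ and $f_y$ have
the characteristics $D_y$ and $D_x$ of the original coordinates. The remaining
block has the two characteristics whose conormals $(\xi,\eta)$ solve
$L_{b_{11}}\xi^2+L_{b_{12}}\xi\eta+L_{b_{22}}\eta^2=0$. We call the constraint
\emph{hyperbolic}, \emph{elliptic} or \emph{parabolic} according to the type
of this quadratic form. In the first two cases the four characteristics are
distinct.

For a unit tangent field $\ve e=e^{i\phi_1}\ve r_x=e^{i\phi_2}\ve r_y$ we have
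$f=\phi_1-\phi_2$. Put
\begin{gather*}
\theta^1+i\theta^2=e^{-i\phi_1}dx+e^{-i\phi_2}dy,\qquad
\omega=\phi_{2,x}\,dx+\phi_{1,y}\,dy,\\
F=b(\cdot\,,\ve e)=F_1dx+F_2dy,\qquad
\sigma=b(\cdot\,,i\ve e)=\sigma_1dx+\sigma_2dy .
\end{gather*}
Then $d\theta^1=\omega\wedge\theta^2$, $d\theta^2=\theta^1\wedge\omega$, and
\begin{equation}\label{str}
dF=\omega\wedge\sigma,\quad d\sigma=F\wedge\omega,\quad
d\omega=\sigma\wedge F,\quad \sigma\wedge\theta^2=\theta^1\wedge F .
\end{equation}
A form $\Phi=\Phi_1(x,y,\phi_1)\,dx+\Phi_2(x,y,\phi_2)\,dy$ is called
\emph{split}. Let $\Phi'$ be its derivative with respect to the angles, and
let $d_0\Phi$ be its differential with the angles frozen. Then
\begin{equation}\label{split}
d\Phi=\omega\wedge\Phi'+d_0\Phi .
\end{equation}
In particular, $(\theta^1)'=\theta^2$ and $(\theta^2)'=-\theta^1$.

We need three constructions of ZCRs. The first is Proposition~2.1 of
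\cite{K-M} in the present notation.

\begin{proposition}\label{p:aff}
Let $Z$ be a constant, $X^\pm=X_1(x)\pm iX_2(x)$ and
$Y^\pm=Y_1(y)\pm iY_2(y)$, with complex $X_j,Y_j$. The form with
$\alpha^0=-f_x\,dx$ and
\begin{align*}
\alpha^+&=(1+Z)^{-1/2}\bigl((z+X^+)\,dx+e^{if}(w+Y^+)\,dy\bigr),\\
\alpha^-&=(1+Z)^{-1/2}\bigl((\bar z+X^-)\,dx+e^{-if}(\bar w+Y^-)\,dy\bigr)
\end{align*}
is a ZCR if and only if
\begin{multline}\label{KM}
ZK\sin^2f=X_1(b_{22}-b_{12}\cos f)+Y_1(b_{11}-b_{12}\cos f)\\
+(Y_2-X_2)b_{12}\sin f+(X_1Y_1+X_2Y_2)\sin^2f\\
+(X_1Y_2-X_2Y_1)\sin f\cos f .
\end{multline}
\end{proposition}

\begin{proof}
The first two equations \eqref{zcr} follow from \eqref{gmc}. The third is
\eqref{KM}.
\end{proof}

\begin{proposition}\label{p:dir}
Suppose that $F$ is a split form satisfying
\begin{equation}\label{F}
F''+nF=0,\qquad F\wedge F'=0,\qquad d_0F=0
\end{equation}
identically in its arguments, with a constant $n$. If $\lambda$ and
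$\mu\ne0$ are constants with $\lambda^2=n+(1-n)\mu^2$, then
\[
\alpha^0=\lambda\omega,\qquad \alpha^1=\frac\lambda\mu F,\qquad
\alpha^2=\mu\sigma+\Bigl(\frac1\mu-\mu\Bigr)F'
\]
is a ZCR.
\end{proposition}

\begin{proof}
By \eqref{str} and \eqref{split}, $\omega\wedge\sigma=dF=\omega\wedge F'$ and
$dF'=nF\wedge\omega$. Hence
\begin{align*}
d\alpha^1&=(\lambda/\mu)\,\omega\wedge\sigma=\alpha^0\wedge\alpha^2,\\
d\alpha^2&=\bigl(\mu+n(\mu^{-1}-\mu)\bigr)F\wedge\omega
=\alpha^1\wedge\alpha^0,\\
d\alpha^0&=\lambda\,\sigma\wedge F=\alpha^2\wedge\alpha^1.\qedhere
\end{align*}
\end{proof}

The third construction is a form of the ZCR of Baran and Marvan \cite{B-M2},
in which the connection form is already multiplied by the parameter.
Equation \eqref{BM} is theirs.

\begin{proposition}\label{p:W}
Let $\ve e$ be principal, so that $F=k_1\theta^1$ and $\sigma=k_2\theta^2$
with $k_1\ne k_2$. Let $\lambda$ be a constant, and let $(U,V)$ and
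$(\tilde U,\tilde V)$ be solutions of
\begin{equation}\label{UV}
dU=\frac{U-\lambda V}{k_1-k_2}\,dk_1,\qquad
dV=\frac{\lambda U-V}{k_1-k_2}\,dk_2
\end{equation}
with $U\tilde V+\tilde UV=2\lambda K$. Then
\begin{equation}\label{aW}
\alpha^0=\lambda\omega,\qquad \alpha^+=U\theta^1+iV\theta^2,\qquad
\alpha^-=\tilde U\theta^1-i\tilde V\theta^2
\end{equation}
is a ZCR. Suppose that the radii $r_j=1/k_j$ are related by $r_1=r(r_2)$ with
$r'\ne0$, and that $\lambda^2\ne0,1$. Then such solutions, depending on $r_2$,
exist if and only if the relation is not linear in $K,H$ and
\begin{equation}\label{BM}
r'''=\frac{3r''^{\,2}}{2r'}-\frac{r'-1}{r-r_2}\,r''
+\frac{2r'(r'^{\,2}-1)}{(r-r_2)^2}.
\end{equation}
\end{proposition}

\begin{proof}
The Codazzi equations read
$dk_1\wedge\theta^1=(k_2-k_1)\,\omega\wedge\theta^2$ and
$dk_2\wedge\theta^2=(k_2-k_1)\,\omega\wedge\theta^1$. Therefore
$d\alpha^++i\alpha^0\wedge\alpha^+$ equals
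\begin{equation}\label{UV2}
\Bigl(dU-\frac{U-\lambda V}{k_1-k_2}\,dk_1\Bigr)\wedge\theta^1
+i\Bigl(dV-\frac{\lambda U-V}{k_1-k_2}\,dk_2\Bigr)\wedge\theta^2,
\end{equation}
and similarly for $\alpha^-$. The last equation \eqref{zcr} is
$U\tilde V+\tilde UV=2\lambda K$. This proves the first claim.

The functions $U\tilde U$, $V\tilde V$, $U\tilde V+\tilde UV$ satisfy the
symmetric square of \eqref{UV}. Every solution of that linear system arises in
this way, as one sees by factoring the initial values. Substitute
$2\lambda K$ for the third function and put
\[
U\tilde U=k_1^2\bigl(1+(1-\lambda^2)v_1\bigr),\qquad
V\tilde V=k_2^2\bigl(1+(1-\lambda^2)v_2\bigr).
\]
With $\Delta=r-r_2$, the three equations become
\[
\Delta v_1'=2r'(v_1+1),\qquad \Delta v_2'=-2(v_2+1),\qquad v_1=r'v_2 ,
\]
which do not contain $\lambda$. Given the last two, the first is equivalent to
$\beta v_2=1$, where
\[
\beta=\frac{\Delta r''}{4r'}-\frac{1+r'}2 .
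\]
So a solution exists if and only if $\beta\ne0$ and
$\Delta\beta'=2\beta(1+\beta)$. The latter equation is \eqref{BM}. The
solutions of $\beta=0$ are the relations $c_0+c_1(r_1+r_2)+c_2r_1r_2=0$, which
are the linear ones.
\end{proof}

These propositions give the following classes. In Cases~3--5 the constraint
says that there is a field $\ve e$ with the indicated form $F$. This field is
eliminated by means of
\begin{equation}\label{elim}
K\sin f\;e^{i\phi_1}=i\bigl(F_2z-F_1e^{if}w\bigr).
\end{equation}

\bigskip
\noindent\emph{Case 1.} Weingarten surfaces that either satisfy a linear
relation $c_0K=2c_1H+c_2$ or satisfy \eqref{BM}.

For a linear relation, use Proposition~\ref{p:aff} with $Z=c_0\zeta$,
$X_1=Y_1=c_1\zeta$, $X_2=Y_2=\tau$. Here $(\zeta(t),\tau(t))$ starts at the
origin and moves on the conic $c_1^2\zeta^2+\tau^2=c_2\zeta$, with
$\zeta\not\equiv0$.

For a nonlinear relation, use Proposition~\ref{p:W} with $\lambda^2=1+t^2$. At
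an initial point take $U=\tilde U$ near $k_1$ and
\[
V,\ \tilde V=\frac KU\Bigl(\lambda\pm t\sqrt{1+v_1+v_2-t^2v_1v_2}\,\Bigr).
\]
These values are analytic in $t$, also when $1+v_1+v_2=0$.

\bigskip
\noindent\emph{Case 2.} $K=c_1b_{12}/\sin f+c_2$ with constant $c_1,c_2$.
This is Case~2 of \cite{K-M}. Use Proposition~\ref{p:aff} with $Z=\zeta$,
$X_1=Y_1=0$, $X_2=\tau$, $Y_2=\tau+c_1\zeta$, where
$\tau(\tau+c_1\zeta)=c_2\zeta$.

\bigskip
\noindent\emph{Case 3.} $F=F_1(x,\phi_1)\,dx$, where $F_1''+nF_1=0$ and $n$ is
any real constant. The constraint is
\[
K\sin f=|w|\,F_1\bigl(x,\,f+\arg w-\tfrac\pi2\bigr).
\]
We also include its image under $x\leftrightarrow y$. The value $n=1$ gives
Cases~3a and~3b of \cite{K-M}.

\bigskip
\noindent\emph{Case 4.} $F=X(x)e^{\kappa\phi_1}dx+Y(y)e^{\kappa\phi_2}dy$,
where $\kappa\ne0$ is a real constant and $n=-\kappa^2$. The constraint is
\[
K\sin f=\pm|T|\,e^{\kappa(\arg T\pm\pi/2)},\qquad
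T=Ye^{-\kappa f}z-Xe^{if}w .
\]
Setting $\kappa=i$ formally in \eqref{elim} gives the non-real Case~4 of
\cite{K-M}.

\bigskip
\noindent\emph{Case 5.} $F=d\xi$ for an arbitrary function $\xi(x,y)$, and
$n=0$. The constraint is
\[
K\sin f=\pm\bigl|\xi_yz-\xi_xe^{if}w\bigr| .
\]
It says that $d\xi$ has unit length in the third fundamental form.

\bigskip
In Cases~3--5 with $n\ne1$, use Proposition~\ref{p:dir} with $\mu=1+t$. For
$n=1$, use Proposition~\ref{p:aff} with $Z=t$ and with $X^\pm,Y^\pm$
proportional to $t$, one pair being zero. The families of
Propositions~\ref{p:dir} and~\ref{p:W} become deformations of order $0$ after
rotation by $\lambda\phi_1$. Then $\alpha^0=-\lambda f_x\,dx$, and
$\alpha^\pm$ have coefficients defined on $M$.

\begin{remark}
Case~3 is related to the sine-Gordon equation. Let $0<n<1$, put
$k=\sqrt{1-n}$, and write $F_1=X(x)\sin\psi$ with
$\psi=\sqrt n\,\phi_1+\psi_0(x)$. The form $\eta=\sigma-F'+ik\omega$ has
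proportional real and imaginary parts and satisfies $d\eta=-ikF\wedge\eta$.
Hence $\eta=e^{i\chi}d\tau$ with real $\chi,\tau$. In the coordinates $x,\tau$
we get
\[
\chi_x=-kX\sin\psi,\qquad k\psi_\tau=\sqrt n\,\sin\chi .
\]
Thus $\chi+\psi$ and $\chi-\psi$ form a B\"acklund pair of solutions of
$v_{x\tau}=-\sqrt n\,X\sin v$.
\end{remark}

We now show that the parameters are not removable and that the list is
complete.

\begin{theorem}\label{t:main}
Under a constraint \eqref{L}, the ZCR $\Omega$ has a nontrivial deformation of
order $0$ if and only if the constraint belongs to one of Cases~1--5.
\end{theorem}

\begin{theorem}\label{t:high}
Suppose that, under a constraint \eqref{L}, the ZCR $\Omega$ has a nontrivial
deformation of any order.
\begin{enumerate}
\item If the constraint is hyperbolic, it belongs to one of Cases~1--5.
\item If it is elliptic, then either it belongs to one of Cases~1--5, or
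\eqref{line} has a nonzero solution for one of the two complex
characteristics.
\end{enumerate}
\end{theorem}

Both proofs use the following fact.

\begin{lemma}\label{l:xy}
An $\Sl$-valued function $C(x,y,f,f_x)$ with $\nabla_{D_y}C=0$ is zero. So is
a function $C(x,y,f,f_y)$ with $\nabla_{D_x}C=0$.
\end{lemma}

\begin{proof}
Let $E_\pm$ be the off-diagonal matrix units. Differentiating
$\nabla_{D_y}C=0$ with respect to $w$ and $\bar w$ shows that $[E_+,C]$ and
$[E_-,C]$ are both multiples of $\partial C/\partial f_x$. These brackets
would be independent if the diagonal part of $C$ were nonzero. So $C$ and
$\partial C/\partial f_x$ are off-diagonal, while the brackets are diagonal.
Hence both brackets vanish and $C=0$. For the second claim use $z,\bar z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Non-removability.} Suppose that $S$ takes $\Omega$ to a member $\alpha$
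of one of the listed families, with $t$ small. Then $dS=S\Omega-\alpha S$ has
order $0$, so $S$ depends on $x,y,f$ only. The coefficient of $f_y$ gives
$S_f=0$. The coefficient of $f_x$ then gives $\lambda=1$ and shows that $S$ is
diagonal. This disposes of the families in which $\lambda$ varies. A diagonal
$S$ preserves the product of the off-diagonal entries of $A$. In
Proposition~\ref{p:aff} this forces $Z=X^\pm=0$, which disposes of the others.

For the converse, let $A\,dx+B\,dy$ be a nontrivial deformation of order $0$.
We may assume $K\not\equiv0$, since $K=0$ belongs to Case~1.

\medskip
\noindent\emph{Step 1. A normal form.} Put $p=f_x$ and $q=f_y$. Regard $A$ as
a function of $x,y,f,p,q,z$ and $B$ as a function of $x,y,f,p,q,w$, and take
partial derivatives accordingly. The quantities $f_{xx},f_{yy},w_x,\bar w_x$
are independent on the equation. So the ZCR condition splits into
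\begin{gather}
A_q=B_p=0,\qquad B_w=e^{if}A_z,\qquad B_{\bar w}=e^{-if}A_{\bar z},
\label{s1}\\
B_x-A_y+pB_f-qA_f+G(A_p-B_q)+[A,B]=0 .\label{s2}
\end{gather}
By \eqref{s1}, $A_p$ and $B_q$ do not depend on $z,w$. Differentiating
\eqref{s2} twice in $p$ gives $D_yA_{pp}+[B,A_{pp}]=0$. Lemma~\ref{l:xy},
applied to the lowest Taylor coefficient in $t$, shows that $A_{pp}=0$.
Likewise $B_{qq}=0$.

A gauge matrix $S(x,y,f)$ with $S_f=SB_q$ makes $B_q=0$. The coefficient of
$q$ in \eqref{s2} then gives $A_f=0$. So $A_p$ depends only on $x,y$, and we
diagonalize it by a gauge matrix $S(x,y)$. The coefficient of $p$ now reads
$B_f=A_{py}-[A_p,B]$. Hence
\begin{equation}\label{nf}
\begin{aligned}
\alpha^0&=(\gamma-\lambda f_x)\,dx+(\delta-\lambda_yf)\,dy,\\
\alpha^\pm&=P^\pm dx+e^{\pm i\lambda f}Q^\pm dy .
\end{aligned}
\end{equation}
Here $\lambda=\lambda(x,y)$ is close to $1$, the functions $\gamma,P^\pm$
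depend on $x,y,z$, and $\delta,Q^\pm$ depend on $x,y,w$.

Let $(P,Q,\ell)$ stand for any of the triples $(P^+,Q^+,\lambda)$,
$(P^-,Q^-,-\lambda)$, $(\gamma,\delta,0)$. What remains of \eqref{s1} and
\eqref{s2} is
\begin{gather}
P_z=e^{i(\ell-1)f}Q_w,\qquad P_{\bar z}=e^{i(\ell+1)f}Q_{\bar w},
\label{E1}\\
e^{\pm i\lambda f}\bigl(Q^\pm_x\pm i(\gamma+\lambda_xf)Q^\pm\bigr)
=P^\pm_y\pm i(\delta-\lambda_yf)P^\pm,\label{E2}\\
\delta_x-\gamma_y-\lambda_{xy}f-\lambda G
+\tfrac i2\bigl(P^+Q^-e^{-i\lambda f}-P^-Q^+e^{i\lambda f}\bigr)=0 .
\label{E3}
\end{gather}
Call \eqref{nf} \emph{affine} if $(\ell-1)P_z=(\ell+1)P_{\bar z}=0$ for all
three triples.

\medskip
\noindent\emph{Step 2. Affine deformations.} Suppose that \eqref{nf} is affine
for all $t$. Then $\lambda=1$, the functions $\gamma,\delta$ depend only on
$x,y$, and $P^+_z=Q^+_w$ is holomorphic in $z$ and in $w$. If it were not
constant in $z$, then $w$ would be a holomorphic function of $z$ independent
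of $f$. The second identity \eqref{sym} would force $w=\bar z$, which is
impossible. So $P^+-c^+z$ and $Q^+-c^+w$ depend only on $x,y$, for some
$c^+(x,y)$. The same holds for $P^-,Q^-$ with $\bar z,\bar w$ and some
$c^-(x,y)$.

Equation \eqref{E2} with the upper sign now has the form
$e^{if}(a_1w+a_2)=a_3z+a_4$, where $a_j=a_j(x,y)$. If $a_3\ne0$, substitute
$z$ into the first identity \eqref{sym}. As $f$ and $w$ are independent, we get
$a_1/a_3=e^{if}$, which is absurd. So $a_3=0$, and then all $a_j$ vanish. The
lower sign is treated in the same way. In particular,
$dc^\pm=\mp ic^\pm(\gamma\,dx+\delta\,dy)$. After a rotation,
$\gamma=\delta=0$ and $c^+=c^-$ is constant. Thus $\alpha$ is as in
Proposition~\ref{p:aff}, with $Z,X_j,Y_j$ depending on $t$ and vanishing at
$t=0$.

The coefficients of \eqref{KM} do not all vanish, for otherwise
$\alpha=\Omega$. For fixed $x,y,f$, relation \eqref{KM} defines an irreducible
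quadric if $Z\ne0$, and a plane if $Z=0$. In the latter case $X_1Y_1\ne0$ by
\eqref{L}. This quadric or plane contains the real surface $L=0$. So, up to a
factor, \eqref{KM} is real and independent of $t$. The factor can be taken to
be a function $\zeta(t)$ alone. Indeed, take $\zeta=Z$ if $Z\not\equiv0$, and
otherwise use the fact that $X_1(x,t)/Y_1(y,t)$ does not depend on $t$. Hence
\begin{gather*}
Z=c_0\zeta,\quad X_1=\zeta\xi_1,\quad Y_1=\zeta\eta_1,\quad
X_2=\zeta\xi_2+\tau,\quad Y_2=\zeta\eta_2+\tau,\\
X_1Y_1+X_2Y_2=\zeta c_2,\qquad X_1Y_2-X_2Y_1=\zeta c_3 .
\end{gather*}
Here $c_0\in\{0,1\}$, the functions $\xi_j(x)$, $\eta_j(y)$, $c_2(x,y)$,
$c_3(x,y)$ are real, $\tau=\tau(t)$, and $\zeta(0)=\tau(0)=0$. Dividing the
last equation by $\zeta$ and letting $t\to0$ gives $c_3=0$. So
\begin{equation}\label{xe}
\zeta(\xi_1\eta_2-\xi_2\eta_1)+\tau(\xi_1-\eta_1)=0 .
\end{equation}

If $\tau/\zeta$ is a real constant, absorb it into $\xi_2,\eta_2$, so that
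$\tau=0$. Then $\zeta(\xi_1\eta_1+\xi_2\eta_2)=c_2$, and both sides vanish.
With \eqref{xe} this gives $(\xi_1-i\xi_2)(\eta_1+i\eta_2)=0$. We obtain
Case~3 with $n=1$.

Otherwise \eqref{xe} shows that $\xi_1=\eta_1$ is constant and that
$\xi_1(\eta_2-\xi_2)=0$. If $\xi_1\ne0$, then $\xi_2=\eta_2$ and $c_2$ are
constant, and we obtain a linear relation of Case~1. If $\xi_1=0$, then
$X_2Y_2=\zeta c_2$, whence $\xi_2'Y_2=c_{2,x}$ and $\eta_2'X_2=c_{2,y}$.
Setting $t=0$ shows that $c_2$ is constant. Since $X_2Y_2\not\equiv0$, the
functions $\xi_2,\eta_2$ are constant too. We obtain Case~2.

\medskip
\noindent\emph{Step 3. Separation of the angle.} From now on \eqref{nf} is not
affine. By analyticity this holds for all small $t\ne0$ and on every open set.
One of the relations \eqref{E1} has nonzero sides and a nonzero exponent.
Taking its logarithm, dividing by $i(\ell\mp1)$ and taking the real part, we
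get
\[
f=\phi_1(x,y,z)-\phi_2(x,y,w)\quad\text{on }M
\]
with real $\phi_1,\phi_2$. Since $f$ is independent of $z$, and also of $w$,
these two functions are independent for fixed $x,y$. They define a field
$\ve e$.

Call a function on $M$ a \emph{common integral} if it is a function of $x,y,z$
and also a function of $x,y,w$. Equations \eqref{E1} say that
\begin{equation}\label{E1'}
\begin{aligned}
P_z&=ae^{i(\ell-1)\phi_1},& P_{\bar z}&=\tilde ae^{i(\ell+1)\phi_1},\\
Q_w&=ae^{i(\ell-1)\phi_2},& Q_{\bar w}&=\tilde ae^{i(\ell+1)\phi_2},
\end{aligned}
\end{equation}
where $a,\tilde a$ are common integrals. Put
$\hat P^\pm=e^{\mp i\lambda\phi_1}P^\pm$ and
$\hat Q^\pm=e^{\mp i\lambda\phi_2}Q^\pm$. Rotation by $-\lambda\phi_1$ brings
$\alpha$ to the form
\begin{equation}\label{hat}
\begin{aligned}
\alpha^0&=\lambda\omega+(\gamma+\lambda_x\phi_1)\,dx
+(\delta+\lambda_y\phi_2)\,dy,\\
\alpha^\pm&=\hat P^\pm dx+\hat Q^\pm dy .
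\end{aligned}
\end{equation}
The existence of $\phi_1,\phi_2$ and of common integrals is a property of $M$.
So in the next two steps we may fix $t\ne0$ as small as needed.

\medskip
\noindent\emph{Step 4. Some common integral is not a function of $x,y$.} Let
$s$ be a real one. Then $x,y,s,\phi_1,\phi_2$ are coordinates on $M$. Here
$z$ does not depend on $\phi_2$, $w$ does not depend on $\phi_1$, and common
integrals are the functions of $x,y,s$. The first identity \eqref{sym} reads
\[
\RE(ze^{-i\phi_1}\cdot e^{i\phi_2})=\RE(we^{-i\phi_2}\cdot e^{i\phi_1}).
\]
So both sides are first harmonics in each angle, that is, combinations of its
sine and cosine. After adding the same function of $x,y,s$ to both angles, we
get
\[
z=c+Re^{2i\phi_1},\qquad w=\bar c+Re^{2i\phi_2},
\]
where $c$ and $R>0$ depend on $x,y,s$. It follows that
\begin{gather}
G=\IM\bigl(\bar c^{\,2}e^{if}+R^2e^{-if}+2R\bar c\cos(\phi_1+\phi_2)\bigr),
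\label{G}\\
P_{\phi_1}=2iR\bigl(ae^{i(\ell+1)\phi_1}-\tilde ae^{i(\ell-1)\phi_1}\bigr),
\label{Pphi}
\end{gather}
and that $Q_{\phi_2}$ is the same function of $\phi_2$.

Multiply \eqref{E2} by $e^{\mp i\lambda\phi_1}$ and apply
$\partial_{\phi_1}\partial_{\phi_2}$. This gives
\[
(\gamma_{\phi_1}+\lambda_x)\,\hat Q^\pm_{\phi_2}
=(\delta_{\phi_2}+\lambda_y)\,\hat P^\pm_{\phi_1}.
\]
At $t=0$ the determinant
$\hat P^+_{\phi_1}\hat Q^-_{\phi_2}-\hat P^-_{\phi_1}\hat Q^+_{\phi_2}$ is
$-2i$ times \eqref{G} with both angles shifted by $\pi/2$. So it is not
identically zero for small $t$. Hence
$\gamma_{\phi_1}+\lambda_x=\delta_{\phi_2}+\lambda_y=0$. By \eqref{Pphi} with
$\ell=0$, the function $\lambda$ is constant and $\gamma,\delta$ depend only
on $x,y$. Equation \eqref{E3} becomes
\begin{equation}\label{E3'}
\delta_x-\gamma_y-\lambda G
+\tfrac i2(\hat P^+\hat Q^--\hat P^-\hat Q^+)=0 .
\end{equation}

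Integrating \eqref{Pphi} shows that
$(\partial_{\phi_1}^2+1)\hat P^\pm=C^\pm e^{\mp i\lambda\phi_1}$, where
$C^\pm$ do not depend on the angles. Apply $\partial_{\phi_1}^2+1$ to
\eqref{E3'}. This operator kills $G$, and the frequencies
$0,\lambda,-\lambda$ are distinct. Therefore $C^\pm=0$ and
$\delta_x=\gamma_y$. We remove $\gamma,\delta$ by a rotation. If $\lambda=1$,
then $C^\pm$ are nonzero multiples of $P^+_{\bar z}$ and $P^-_z$, so
\eqref{nf} would be affine. Hence $\lambda\ne1$ and
\[
\hat P^+=\frac{2R\tilde a}{1-\lambda}\,e^{-i\phi_1}
+\frac{2Ra}{1+\lambda}\,e^{i\phi_1}.
\]
There is a similar formula for $\hat P^-$. The same argument in $\phi_2$
shows that $\hat Q^\pm$ are the same functions of $\phi_2$.

The last term of \eqref{E3'} is thus antisymmetric in $\phi_1,\phi_2$, and so
is $G$. By \eqref{G}, $c$ is real. Hence $\ve e$ is principal with
$k_{1,2}=c\pm R$, and \eqref{hat} has the form \eqref{aW} with coefficients
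depending on $x,y,s$.

The identity $P_s=P_zz_s+P_{\bar z}\bar z_s$ gives
$U_s=(a+\tilde a)k_{1,s}$ and $V_s=(a-\tilde a)k_{2,s}$. This says that the
two brackets in \eqref{UV2} have no $ds$ component. Their $dx$ and $dy$
components vanish because the four functions $\cos\phi_j,\sin\phi_j$ are
linearly independent. So \eqref{UV} holds on the space of $x,y,s$, and
likewise for $\tilde U,\tilde V$. The exterior derivative of \eqref{UV} is
\[
(1-\lambda^2)U\,dk_1\wedge dk_2=(1-\lambda^2)V\,dk_1\wedge dk_2=0 .
\]
Hence the constraint is a Weingarten relation. If one of the $k_j$ is
constant, the relation is linear. Otherwise Proposition~\ref{p:W} gives
\eqref{BM}. We obtain Case~1.

\medskip
\noindent\emph{Step 5. Every common integral is a function of $x,y$.} The
compatibility condition of the first line of \eqref{E1'} is
\[
(\ell-1)a\,e^{-i\phi_1}\phi_{1,\bar z}
=(\ell+1)\tilde a\;\overline{e^{-i\phi_1}\phi_{1,\bar z}} .
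\]
The same condition holds for $\phi_2$ and $w$. For at least one triple the
coefficients are nonzero. So, after adding a function of $x,y$ to both angles,
$e^{-i\phi_1}\phi_{1,\bar z}$ and $e^{-i\phi_2}\phi_{2,\bar w}$ are real. Then
\begin{equation}\label{aa}
(\ell-1)a=(\ell+1)\tilde a
\end{equation}
for all three triples. The level curves of $\phi_1$ in the $z$-plane are
straight lines orthogonal to $e^{i\phi_1}$, and similarly for $\phi_2$. Thus
\[
z=e^{i\phi_1}(F_1+i\sigma_1),\qquad w=e^{i\phi_2}(F_2+i\sigma_2),
\]
where $F$ is split and $\phi_j,\sigma_j$ are coordinates in the respective
planes. By \eqref{E1'}, $P_{\sigma_1}=i(a-\tilde a)e^{i\ell\phi_1}$ and
$Q_{\sigma_2}=i(a-\tilde a)e^{i\ell\phi_2}$. After a rotation depending on
$x,y$, the form \eqref{hat} becomes
\[
\alpha^0=\lambda\omega+\nu\sigma+\Gamma,\qquad \alpha^1=\Phi,\qquad
\alpha^2=\mu\sigma+\Psi .
\]
Here $\Gamma,\Phi,\Psi$ are split, $\lambda,\mu,\nu$ depend on $x,y$, and
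$\mu\ne0$.

Substitute this into \eqref{zcr'}, using \eqref{str}, \eqref{split} and their
consequence
\begin{equation}\label{os}
\omega\wedge(\sigma-F')=d_0F .
\end{equation}
Each equation takes the form
$\omega\wedge\Xi+\sigma\wedge\Theta+\Upsilon=0$, where $\Xi,\Theta$ are split
and $\Upsilon$ depends only on $x,y,\phi_1,\phi_2$. We claim that
\[
\Xi=0,\qquad \Theta=c\,\theta^2,\qquad \Upsilon=c\,F\wedge\theta^1
\]
for some $c(x,y)$.

Indeed, at a fixed point of $M$, varying $w_x$ changes $\omega$. By
\eqref{os} it changes $\omega$ by multiples of $\sigma-F'$. So
$\Xi_1/(\sigma_1-F_1')=\Xi_2/(\sigma_2-F_2')$. This is a common integral and
hence cannot depend on $\sigma_j$. Therefore $\Xi=0$. Next fix
$x,y,\phi_1,\phi_2$. By the last identity \eqref{str}, $\sigma$ runs along a
line with direction $\theta^2$. So $\Theta=c\,\theta^2$, and $c$ is a common
integral. The same identity gives $\Upsilon$.

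The three equations \eqref{zcr'} therefore yield
\begin{align}
\Phi'&=\lambda(\mu F'+\Psi),& \mu\Gamma-\nu\Psi&=c_1\theta^2,\label{B1}\\
\Psi'&=\mu F-\lambda\Phi,& \nu\Phi-d\mu&=c_2\theta^2,\label{B2}\\
\Gamma'&=d\lambda+\nu F,& \lambda F-\mu\Phi-d\nu&=c_3\theta^2,\label{B3}
\end{align}
with $c_j=c_j(x,y)$. The first and third equations also yield
\begin{align}
d_0\Phi-\lambda\mu\,d_0F-\Gamma\wedge\Psi&=c_1F\wedge\theta^1,\label{B4}\\
d_0\Gamma-\Psi\wedge\Phi&=c_3F\wedge\theta^1 .\label{B5}
\end{align}

Suppose that $\nu\ne0$. By \eqref{B2} and \eqref{B3},
$\Phi=\Phi^0+\tilde c\,\theta^2$ and $F=F^0+c\,\theta^2$, where
$\Phi^0,F^0,c,\tilde c$ do not depend on the angles. Equations \eqref{B1} give
\[
\Psi=(\mu c-\tilde c/\lambda)\,\theta^1,\qquad
\mu\Gamma'=\nu(\mu c-\tilde c/\lambda)\,\theta^2-c_1\theta^1 .
\]
Comparing with \eqref{B3}, we find $c_1=\tilde c=0$, $d\lambda=-\nu F^0$ and
$c_3=\lambda c$. Now apply $\partial_{\phi_1}\partial_{\phi_2}$ to
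\eqref{B5}. Only the term
$\lambda c^2\,\theta^2\wedge\theta^1=-\lambda c^2\sin f\,dx\wedge dy$
survives, so $c=0$. Then $\Psi=0$ and $\Phi=\mu F/\lambda$, and
\[
d\lambda=-\nu F,\qquad d\nu=(\lambda-\mu^2/\lambda)F .
\]
Hence $dF=\nu^{-2}d\nu\wedge d\lambda=0$. We obtain Case~5.

Suppose that $\nu=0$. Then $\mu$ is constant by \eqref{B2}. By \eqref{B1} and
\eqref{B3}, $c_1=0$, $\Gamma=0$, and $\lambda$ is constant. Moreover
$\lambda\ne1$, since otherwise \eqref{aa} would make \eqref{nf} affine. Put
$c=c_3/\lambda$ and $E=F-c\,\theta^2$. Then $\Phi=\lambda E/\mu$ and
$\Psi=E'/\mu-\mu F'$. Equations \eqref{B2} and \eqref{B5} become
\[
(1-\mu^2)E''+(\lambda^2-\mu^2)E=0,\qquad
(1-\mu^{-2})\,E\wedge E'=c^2\,\theta^1\wedge\theta^2 .
\]
If $\mu^2=1$, then $E=0$ and $c=0$, so $K=0$, which was excluded. Hence
$E''+nE=0$, where $n=(\lambda^2-\mu^2)/(1-\mu^2)\ne1$. The operator
$\partial_{\phi_1}^2$ multiplies the two sides of the second equation by $-n$
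and $-1$ respectively. So both sides vanish, $c=0$ and $F=E$. Equation
\eqref{B4} gives $d_0F=0$. Thus $F$ satisfies \eqref{F}, and $n$ is real
because $F$ is real and nonzero.

If $F_1$ or $F_2$ vanishes, we obtain Case~3. Otherwise
$F_1'/F_1=F_2'/F_2=\kappa$ does not depend on the angles, and $\kappa^2=-n$.
The condition $d_0F=0$ then gives Case~4 for $\kappa\ne0$ and Case~5 for
$\kappa=0$.
\end{proof}

\begin{remark}
The characteristic element of the Codazzi equations is formed from $A_z$ and
$A_{\bar z}$. By \eqref{E1'}, it depends on $b$ when $\lambda\ne1$. This is why
the additional classes lie outside the ansatz of \cite{K-M}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:high}]
Apply Proposition~\ref{p:order} repeatedly. If order $0$ is reached,
Theorem~\ref{t:main} applies. Otherwise \eqref{line} holds for some
characteristic $\CX$. If $\CX$ is real, take $\ve m$ from
Proposition~\ref{p:desc}. For $\CX=D_y$ this vector depends only on
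$x,y,f,f_x$, contrary to Lemma~\ref{l:xy}. The case $\CX=D_x$ is excluded in
the same way. This proves (2).

In (1) it remains to consider a real characteristic of the Codazzi block. Then
$\ve m$ is a function on $M$. The form $\beta=\ve m\times\nabla\ve m$ vanishes
on $\CX$, and so does $\nabla\ve m$. Hence $\nabla\beta=[\beta,\beta]=0$, and
$\Omega+t\beta$ is a deformation. It has order $1$ and is affine in $u_1$. By
Proposition~\ref{p:order} it is equivalent to a deformation of order $0$. If it
is nontrivial, Theorem~\ref{t:main} applies.

If it is trivial, then $\beta=\nabla\ve k$ for some function $\ve k$. The top
derivatives show that $\ve k$ has order $0$ and that
$\ve k_u=\ve m\times\ve m_u$. So $\ve k$ is a function on $M$, and the left
side of
\[
\ve m\times d\ve m-d\ve k
=\Omega\times\ve k-\ve m\times(\Omega\times\ve m)
\]
is a combination of $dx,dy,df$ with coefficients defined on $M$. The right
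side does not contain $f_y$, so $df$ is absent. The coefficient of $f_x$ now
gives $\ve n\times\ve k=\ve m\times(\ve n\times\ve m)$. Its scalar product with
$\ve n$ is $|\ve n\times\ve m|^2=0$. Thus $\ve m=\pm\ve n$, the normal is
constant along $\CX$, and $K=0$. This belongs to Case~1.
\end{proof}

\begin{remark}
The second possibility in Theorem~\ref{t:high}\,(2) says that a complex
direction in space, determined by a finite jet of the net, is constant along
complex characteristics. Minimal surfaces have this property. We do not know
whether it leads to any class outside Cases~1--5.
\end{remark}

\section{Geodesic coordinates}

Now let $g=dx^2+f\,dy^2$ and $\ve r_x=1$. The shape operator takes $\ve r_x$
and $\ve r_y$ to
\[
z=b_{11}+ib_{12}/\sqrt f,\qquad w=b_{12}+ib_{22}/\sqrt f .
\]
The GMC equations are
\[
(\sqrt f)_{xx}=-K\sqrt f,\qquad z_y=w_x-i(\sqrt f)_x\,z .
\]
For $\ve e=e^{i\phi}\ve r_x$ we have $\omega=d\phi+(\sqrt f)_x\,dy$. Call a
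form \emph{split} if it is
\[
\Phi=\Phi_1\,dx+\bigl(\Phi_0-\sqrt f\,\Phi_1'\bigr)dy,\qquad
\Phi_j=\Phi_j(x,y,\phi),
\]
where the prime is $\partial/\partial\phi$. Differentiation gives
\eqref{split} again, with
\[
d_0\Phi=\bigl(\Phi_{0,x}-\sqrt f\,\Phi'_{1,x}-\Phi_{1,y}\bigr)\,dx\wedge dy .
\]
The field $\ve e$ is eliminated by $K\sqrt f\,e^{i\phi}=i(F_2z-F_1w)$.

\begin{proposition}
Each of the following classes has a deformation of the Gauss--Weingarten ZCR
with a non-removable parameter.
\end{proposition}

\noindent\emph{Case 1.} The nonlinear Weingarten relations satisfying
\eqref{BM}.

\bigskip
\noindent\emph{Case 2.} $F=F_0(y,\phi)\,dy$, where $F_0''+nF_0=0$ and $n\ne1$
is a real constant. The constraint is
\[
K\sqrt f=|z|\,F_0\bigl(y,\,\arg z+\tfrac\pi2\bigr).
\]
The value $n=1$ gives the geodesic Case~3 of \cite{K-M}.

\bigskip
\noindent\emph{Case 3.} For functions $Y_1(y),Y_2(y)$ and a real constant
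$\kappa\ne0$,
\[
F=e^{\kappa\phi}\Bigl(Y_1\,dx+\Bigl(x\frac{dY_1}{dy}+Y_2
-\kappa\sqrt f\,Y_1\Bigr)dy\Bigr),\qquad n=-\kappa^2 .
\]
The formal value $\kappa=-i$ gives the geodesic Case~4 of \cite{K-M}.

\bigskip
\noindent\emph{Case 4.} $F=d\xi(x,y)$ and $n=0$. The constraint is
$K\sqrt f=\pm|\xi_yz-\xi_xw|$.

\begin{proof}
Proposition~\ref{p:W} does not depend on the coordinates. The proof of
Proposition~\ref{p:dir} uses only \eqref{str} and \eqref{split}, and the forms
$F$ of Cases~2--4 satisfy \eqref{F}. After rotation by $\lambda\phi$ we obtain
deformations with $\alpha^0=\lambda(\sqrt f)_x\,dy$, in which $\alpha^\pm$
depend on $x,y,f,b_{ij}$ and $\lambda$ varies with $t$.

At a generic point each constraint can be solved for $b_{22}$. So $x$, $y$,
$D_x^kz$, $D_y^kf$ and $D_y^kf_x$, $k\ge0$, are coordinates on the infinite
prolongation. Let $S$ be a gauge matrix relating two members of the family.
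Neither $D_yS$ nor any $D_yD_x^kz$ contains $y$-derivatives of $f$ or $f_x$.
So $S$ does not depend on $D_y^kf$ or $D_y^kf_x$. Since $D_xS$ contains no
derivatives of $z$, it follows that $S=S(x,y)$. The coefficient of $f_x$ now
shows that the two members have the same value of $\lambda^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B-M1}
Baran~H. and Marvan~M.:
On integrability of Weingarten surfaces: a forgotten class,
\emph{J. Phys. A} \textbf{42} (2009) 404007; arXiv:1002.0989.

\bibitem{B-M2}
Baran~H. and Marvan~M.:
Classification of integrable Weingarten surfaces possessing an
$\mathfrak{sl}(2)$-valued zero curvature representation,
\emph{Nonlinearity} \textbf{23} (2010) 2577--2597; arXiv:1002.0992.

\bibitem{K-M}
Krasil'shchik~I.~S. and Marvan~M.:
Coverings and integrability of the Gauss--Mainardi--Codazzi equations,
\emph{Acta Appl. Math.} \textbf{56} (1999) 217--230; arXiv:solv-int/9812010.

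\bibitem{M1}
Marvan~M.:
On zero curvature representations of partial differential equations,
in: \emph{Differential Geometry and Its Applications}
(Silesian University, Opava, 1993) 103--122.

\bibitem{M2}
Marvan~M.:
On the spectral parameter problem,
\emph{Acta Appl. Math.} \textbf{109} (2010) 239--255; arXiv:0804.2031.

\bibitem{M3}
Marvan~M.:
On integrable nets in general and concordant Chebyshev nets in particular,
\emph{SIGMA} \textbf{21} (2025) 029; arXiv:2403.12626.

\bibitem{Sch}
Schief~W.~K.:
Discrete Chebyshev nets and a universal permutability theorem,
\emph{J. Phys. A} \textbf{40} (2007) 4775--4801.

\bibitem{S}
Sym~A.:
Soliton surfaces and their applications, in: \emph{Geometric Aspects of the
Einstein Equations and Integrable Systems}, Lecture Notes in Physics 239
(Springer, Berlin, 1985) 154--231.

\end{thebibliography}
\end{document}
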